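\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Non-local porous media equations: a short proof]
{A Short Existence Proof for Non-Local Porous Media Equations with
Fractional Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
D^\alpha_t u=\Div(u\na p),\qquad D^\alpha_t p=-(-\Delta)^s p+u^2
\]
on $\T$, where $0<s\le1$, $0<\alpha\le1$ and $D^\alpha_t$ is the Caputo
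derivative. Daus, Gualdani, Xu, Zamponi and Zhang constructed global
nonnegative weak solutions, with the second equation relaxed to an inequality,
through three successive limits. We obtain their theorem from one limit in a
finite-dimensional system. The density is approximated by the positive part of
a trigonometric polynomial, which preserves both its sign and the energy
estimate. No time discretization, viscosity or Aubin--Lions theorem is needed.
We also give a short proof of their discrete compactness criterion, and we show
that the inequality is an equality when $\alpha<1$ and $s<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for
\begin{equation}\label{sys}
\begin{cases}
D^\alpha_t u=\Div(u\na p),\\
D^\alpha_t p=-(-\Delta)^s p+u^2,
\end{cases}
\qquad 0<s\le 1,\quad 0<\alpha\le1,
\end{equation}
on $\T=(\mathbb R/2\pi\mathbb Z)^3$. The unknowns are a density $u\ge0$ and a
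pressure $p\ge0$. The operator $(-\Delta)^s$ multiplies the $n$-th Fourier
coefficient by $|n|^{2s}$. We set $D^1_t=\partial_t$, and for $\alpha<1$ memory
enters through the Caputo derivative
\begin{equation}\label{caputo}
D^\alpha_t y(t)=\frac1{\Gamma_{1-\alpha}}\int_0^t\frac{y'(r)}{(t-r)^\alpha}\,dr .
\end{equation}

Porous medium flows in which the pressure is a non-local potential of the
density were studied in \cite{CV} and, with a Caputo derivative, in
\cite{ACV2}. Caffarelli, Gualdani and Zamponi \cite{CGZ} let the pressure
evolve. They treated $\alpha=1$ in the plane, with source $u^\beta$ and
$1/\beta<s<1$, by means of the Div-Curl lemma; see also \cite{DGZ}.

System \eqref{sys} is due to Daus, Gualdani, Xu, Zamponi and Zhang
\cite{DGXZZ}, and theirs is the only existence proof that we know of. They
discretize time, add viscosity to both equations, solve the resulting elliptic
problems with the Lax--Milgram and Leray--Schauder theorems, and remove three
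parameters in turn. This requires a calculus for a discrete Caputo derivative
and two fractional versions of the Aubin--Lions theorem.

We give short proofs of both main theorems of \cite{DGXZZ}. To state the first,
let $Z:=H^1(\T)\cap L^\infty(\T)$ and
\[
H[u,p]:=\int_{\T}\Big(u^2+\frac12|\na p|^2\Big)dx,\qquad
H_{in}:=H[u_{in},p_{in}].
\]

\begin{theorem}\label{thm:main}
Let $0<s\le1$ and $0<\alpha\le1$, and let $u_{in}\in L^2(\T)$ and
$p_{in}\in H^1(\T)$ be nonnegative. There are
$u,p:\T\times[0,\infty)\to[0,\infty)$ such that, for every $T>0$,
\begin{gather*}
u\in L^\infty(0,T;L^2),\qquad p\in L^\infty(0,T;H^1)\cap L^2(0,T;H^{1+s}),\\
D^\alpha_tu\in L^2(0,T;(W^{1,\infty})'),\qquad D^\alpha_tp\in L^2(0,T;Z'),
\end{gather*}
and
\begin{gather}
\int_0^T\langle D^\alpha_tu,\phi\rangle\,dt
+\int_0^T\!\!\int_{\T}u\na p\cdot\na\phi\,dxdt=0,\label{weak.u}\\
\int_0^T\langle D^\alpha_tp,\psi\rangle\,dt
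+\int_0^T\!\!\int_{\T}(-\Delta)^{s/2}p\,(-\Delta)^{s/2}\psi\,dxdt
\ge\int_0^T\!\!\int_{\T}u^2\psi\,dxdt\label{weak.p}
\end{gather}
for all $\phi\in L^2(0,T;W^{1,\infty})$ and all nonnegative
$\psi\in L^2(0,T;Z)$. As $t\to0^+$, $u(t)\to u_{in}$ strongly in $L^2$ and
$p(t)\to p_{in}$ strongly in $H^1$. Moreover, the mass of $u$ is conserved, and
for every $t\ge0$
\begin{equation}\label{energy}
H[u(t),p(t)]+\frac1{\Gamma_\alpha}\int_0^t\!\!\int_{\T}
\frac{|(-\Delta)^{s/2}\na p(r)|^2}{(t-r)^{1-\alpha}}\,dxdr\le H_{in}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{DGXZZ}, where the data are positive and are
attained in the weaker norms of $(W^{1,\infty})'$ and $Z'$. Two points of that
statement are made explicit here. First, the condition $\psi\ge0$ is not
printed there, but it is intended: the inequality is derived from the convexity
of $u\mapsto\iint u^2\psi$, and its authors explain that they do not identify
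the limit of the quadratic term. Second, as in \cite[Section 6]{DGXZZ},
membership in $L^2(0,T;Z')$ means a bound on the pairing with $L^2(0,T;Z)$; see
Definition \ref{def:caputo}.

The second theorem concerns step functions. Let $\tau=T/K$ with $K\in\mathbb N$,
and let $f(0)=f_0$ and $f=f_k$ on $((k-1)\tau,k\tau]$ for $1\le k\le K$. Put
$a_j:=j^{\alpha-1}$ for $j\ge1$. The discrete Caputo derivative $D^\alpha_\tau f$
of \cite{DGXZZ} is the step function with values
\begin{equation}\label{discrete}
(D^\alpha_\tau f)_k:=\Gamma_\alpha\tau^{-\alpha}\sum_{j=0}^{k-1}
\lambda_{k-j}(f_{j+1}-f_j),
\end{equation}
where $\lambda_1=1$ and
$\lambda_{k+1}=\sum_{j=1}^k(a_{k+1-j}-a_{k+2-j})\lambda_j$.

\begin{theorem}[{\cite[Theorem 1.2]{DGXZZ}}]\label{thm:compact}
Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, with the first
embedding compact and the second continuous. Let $1\le q\le\infty$ and
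$0<\alpha<1$. Any family of step functions $f^{(\tau)}$ such that
\[
\norm{f^{(\tau)}}_{L^q(0,T;X)}+\norm{D^\alpha_\tau f^{(\tau)}}_{L^q(0,T;Y)}\le C_0
\]
is relatively compact in $L^q(0,T;B)$.
\end{theorem}

Our proof of Theorem \ref{thm:main} does not use this criterion. With little
extra work it also identifies the quadratic term when both orders are
fractional, a question left open in \cite{DGXZZ}.

\begin{theorem}\label{thm:equal}
If $\alpha<1$, the solution constructed for Theorem \ref{thm:main} satisfies
\[
D^\alpha_tp+(-\Delta)^sp=\mu\quad\text{for some }\mu\in L^\infty(0,T;L^1)
\text{ with }\mu\ge u^2 .
\]
In particular $D^\alpha_tp$ is strongly measurable with values in $Z'$. If also
$s<1$, then $\mu=u^2$, so that \eqref{weak.p} is an equality for every
$\psi\in L^2(0,T;Z)$.
\end{theorem}

We do not claim equality in \eqref{weak.p} when $\alpha=1$ or $s=1$.

As in \cite{CGZ,DGXZZ}, all bounds come from $H$. When the two equations are
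tested with $2u$ and $-\Delta p$, the terms $\mp\int\na(u^2)\cdot\na p$ cancel.
The usual Galerkin method keeps this cancellation but loses the sign of $u$. We
take instead $u=w_+$, where $w$ is a trigonometric polynomial, and test with
$2w$. Since
\begin{equation}\label{key}
2w_+\na w=\na(w_+^2),
\end{equation}
the cancellation is still exact. In the pressure equation we replace the
Fourier projection by a Fej\'er mean, which preserves the sign of $p$. The
result is a finite-dimensional Volterra equation. Picard iteration solves it,
and the Arzel\`a--Ascoli theorem, applied to the Fourier coefficients, produces
the limit.

The ansatz for $u$ comes from kinetic theory. Lemma \ref{lem:closure} below is
the regularized entropy-based closure of Alldredge, Frank and Hauck \cite{AFH},
for the quadratic entropy with a sign constraint used in \cite{HM}. Enforcing
bounds through an entropy variable is also the principle of \cite{J}, which is
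combined with a Galerkin method in \cite{BPS}. The convexity inequality in
Lemma \ref{lem:convex} is well known; see \cite{LL,TT,VZ}. Its remainder gives
regularity in time, as in \cite{ACV1} and in the formal computation of
\cite[Appendix]{DGXZZ}. For Theorem \ref{thm:compact} we use the inversion
formula of \cite{DGXZZ} and Simon's averaging argument \cite{S}, with no linear
interpolants. All of these ingredients are proved below in the form in which we
use them.

\subsection{Outline}
Section \ref{sec:pre} collects basic facts and proves Theorem
\ref{thm:compact}. Theorem \ref{thm:main} is proved in Sections
\ref{sec:approx} and \ref{sec:limit}, using only Subsection \ref{sub:pre}.
Section \ref{sec:equal} proves Theorem \ref{thm:equal}.

\subsection{Notation}
Functions are real valued, and spaces such as $L^2$ and $H^1$ are taken over
$\T$. Constants $C$ may depend on $\alpha$, $s$, $T$ and the data, but not on
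the approximation parameters.
\begin{itemize}
\item $\Gamma_z$ is the gamma function at $z$, and $A:=(-\Delta)^s$.
\item $(f,g):=\int_{\T}f\cdot g\,dx$, and $\norm{\cdot}$ is the norm of $L^2$.
\item $g_+:=\max\{g,0\}$ and $g_-:=\min\{g,0\}$.
\item $V_N$ is the space of trigonometric polynomials of degree at most $N$ in
each variable, and $P_N$ is the orthogonal projection onto it.
\item $F_N$ is the Fej\'er operator, with symbol
$\prod_{i=1}^3(1-|n_i|/(N+1))_+$.
\end{itemize}

\section{Preliminaries and Discrete Compactness}\label{sec:pre}

\subsection{Preliminaries}\label{sub:pre}
Let $I^0$ be the identity, and for $\beta>0$ let
\[
I^\beta f(t):=\frac1{\Gamma_\beta}\int_0^t(t-r)^{\beta-1}f(r)\,dr .
\]
These operators are bounded on $L^q(0,T)$ and satisfy
$I^\beta I^\gamma=I^{\beta+\gamma}$. The kernel of $I^\alpha$ is nonincreasing,
so for bounded $f$
\begin{equation}\label{holder}
|I^\alpha f(t)-I^\alpha f(r)|\le\frac2{\Gamma_{1+\alpha}}\,|t-r|^\alpha\sup|f| .
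\end{equation}
We use the usual weak form of \eqref{caputo}; compare \cite{LL}.

\begin{definition}\label{def:caputo}
The Caputo derivative of $y\in L^2(0,T;L^2)$ with initial datum $y_0\in L^2$ is
the distribution $D^\alpha_ty:=\partial_tI^{1-\alpha}(y-y_0)$. We write
$D^\alpha_ty\in L^2(0,T;Z')$ if
\begin{equation}\label{pairing}
\int_0^T\langle D^\alpha_ty,\psi\rangle\,dt
:=-\int_0^T\big(I^{1-\alpha}(y-y_0),\partial_t\psi\big)\,dt,
\qquad\psi\in C^1_c((0,T);Z),
\end{equation}
is bounded for the norm of $L^2(0,T;Z)$. The pairing then extends to that space
by density.
\end{definition}

If $y=y_0+I^\alpha f$, then $I^{1-\alpha}(y-y_0)=I^1f$, and hence
$D^\alpha_ty=f$.

\begin{lemma}\label{lem:convex}
Let $V$ be a finite-dimensional space and let $\Phi\in C^1(V)$ be convex. Let
$f\in C([0,T];V)$ and $y=y_0+I^\alpha f$. Then
\[
\Phi(y(t))+I^\alpha R(t)\le\Phi(y_0)+I^\alpha[\Phi'(y)f](t),\qquad0\le t\le T,
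\]
where $R:=0$ if $\alpha=1$, and otherwise
\begin{gather*}
R(t):=\frac\alpha{\Gamma_{1-\alpha}}\int_0^t\frac{b(r,t)}{(t-r)^{1+\alpha}}\,dr,\\
b(r,t):=\Phi(y(r))-\Phi(y(t))-\Phi'(y(t))(y(r)-y(t))\ge0 .
\end{gather*}
\end{lemma}

\begin{proof}
For $\alpha=1$ this is the chain rule, so let $\alpha<1$. Approximate $f$
boundedly and pointwise on $(0,T)$ by functions in $C^\infty_c((0,T);V)$. The
corresponding functions $y$ converge boundedly and pointwise. By Fatou's lemma
on the left and dominated convergence on the right, we may therefore assume
that $f\in C^\infty_c((0,T);V)$.

Then $y$ is smooth and $f=I^{1-\alpha}y'$. Since $b(r,t)=O(t-r)$, integration
by parts gives
\begin{align*}
\Phi'(y(t))f(t)-I^{1-\alpha}[(\Phi\circ y)'](t)
&=-\frac1{\Gamma_{1-\alpha}}\int_0^t\frac{\partial_rb(r,t)}{(t-r)^\alpha}\,dr\\
&=\frac{b(0,t)}{\Gamma_{1-\alpha}\,t^\alpha}+R(t)\ \ge\ R(t).
\end{align*}
Apply $I^\alpha$ and use $I^\alpha I^{1-\alpha}=I^1$.
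\end{proof}

We also need two classical facts on the torus. First, $F_N$ is convolution with
a nonnegative even kernel of mass one, and $F_Ng\to g$ in $L^q$ for $g\in L^q$,
$1\le q<\infty$. The range of $F_N$ is $V_N$. On $V_N$ its eigenvalues lie in
$(0,1]$, so it has an inverse $F_N^{-1}\ge1$ there.

Second, $e^{-hA}$ is convolution with a probability measure for $h>0$, namely
the periodized symmetric $2s$-stable law. For $g\in V_N$ it follows that
\[
(g_-,g-e^{-hA}g)=\norm{g_-}^2-(g_-,e^{-hA}g_-)-(g_-,e^{-hA}g_+)\ge0 .
\]
Dividing by $h$ and letting $h\to0$, we get
\begin{equation}\label{kato}
(g_-,Ag)\ge0,\qquad g\in V_N .
\end{equation}

\subsection{Discrete compactness}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $f=f^{(\tau)}$ and $g_k=(D^\alpha_\tau f)_k$, and put $a_i:=0$ for $i\le0$.
The recurrence for $\lambda_k$ says that $\sum_{j=1}^ka_{k+1-j}\lambda_j$ does
not depend on $k$, so this sum equals $1$. Inserting \eqref{discrete} and
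exchanging the order of summation, we find
\[
\frac{\tau^\alpha}{\Gamma_\alpha}\sum_{k=1}^Ka_{n+1-k}\,g_k
=\sum_{j=0}^{n-1}(f_{j+1}-f_j)=f_n-f_0,\qquad1\le n\le K.
\]
The sequence $(a_i)_{i\ge1}$ decreases to zero, so for every integer $j\ge0$
\[
\sum_{i\in\mathbb Z}|a_{i+j}-a_i|=2\sum_{i=1}^ja_i\le\frac{2j^\alpha}\alpha .
\]
Young's convolution inequality now gives
\[
\norm{f(\cdot+j\tau)-f}_{L^q(0,T-j\tau;Y)}
\le\frac{2C_0}{\Gamma_{1+\alpha}}(j\tau)^\alpha .
\]
For $0<t<t+h<T$, the point $t+h$ lies in the same cell as $t+j\tau$, where $j$
is $\lfloor h/\tau\rfloor$ or $\lfloor h/\tau\rfloor+1$. Hence
\begin{equation}\label{shift}
\norm{f(\cdot+h)-f}_{L^q(0,T-h;Y)}\le C(h+\tau)^\alpha,\qquad0<h<T.
\end{equation}

Divide $(0,T)$ into $L$ cells of length $\delta=T/L$, and let $\Pi f$ be the
step function obtained by averaging $f$ on each cell. Then
$\norm{\Pi f}_{L^q(0,T;X)}\le C_0$ and
\[
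\norm{f(t)-\Pi f(t)}_Y\le\frac1\delta\int_{\{|h|<\delta,\ 0<t+h<T\}}
\norm{f(t+h)-f(t)}_Y\,dh .
\]
If $\tau\le\delta$, then \eqref{shift} and Minkowski's inequality yield
$\norm{f-\Pi f}_{L^q(0,T;Y)}\le C\delta^\alpha$. By Ehrling's lemma, for each
$\eta>0$ there is $C_\eta$ such that
$\norm{x}_B\le\eta\norm{x}_X+C_\eta\norm{x}_Y$ for $x\in X$. Therefore
\begin{equation}\label{close}
\norm{f-\Pi f}_{L^q(0,T;B)}\le2\eta C_0+CC_\eta\delta^\alpha
\qquad\text{if }\tau\le\delta .
\end{equation}

Consider the step functions on uniform grids with at most $L$ cells whose norm
in $L^q(0,T;X)$ is at most $C_0$. Their values lie in a fixed ball of $X$, so
they form a relatively compact subset of $L^q(0,T;B)$. This set contains every
$\Pi f$, and every member of the family with $\tau>\delta$. The right-hand side
of \eqref{close} is as small as we wish if we choose first $\eta$ and then $L$.
The family is thus totally bounded in $L^q(0,T;B)$.
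\end{proof}

\section{The Approximate Porous Medium System}\label{sec:approx}

Fix $N\ge1$ and put $\eps=1/N$. The following lemma attaches a nonnegative
density $w_+$ to any list of Fourier coefficients $m\in V_N$.

\begin{lemma}\label{lem:closure}
For every $m\in V_N$ there is a unique $w=W(m)\in V_N$ such that
\begin{equation}\label{closure}
P_N(w_+)+\eps w=m,
\end{equation}
and $W$ is Lipschitz continuous. The function
\[
E(m):=(w,m)=\norm{w_+}^2+\eps\norm{w}^2
\]
is convex and $C^1$, with gradient $2w$. If $\tilde w=W(\tilde m)$, then
\begin{equation}\label{bregman}
E(\tilde m)-E(m)-2(w,\tilde m-m)\ge\norm{\tilde w_+-w_+}^2 .
\end{equation}
Finally, $E(P_Ng)\le\norm g^2$ for every nonnegative $g\in L^2$.
\end{lemma}

\begin{proof}
Equation \eqref{closure} can be written as $w=(1+\eps)^{-1}(m+P_N(w_-))$, and
the right-hand side is a contraction of $V_N$. This gives existence, uniqueness
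and $\eps\norm{\tilde w-w}\le\norm{\tilde m-m}$.

The left-hand side of \eqref{bregman} equals $E(\tilde m)+E(m)-2(w,\tilde m)$.
Since $w\le w_+$ and $\tilde w_+\ge0$, we have
$(w,\tilde m)\le(w_+,\tilde w_+)+\eps(w,\tilde w)$. Completing the squares
proves \eqref{bregman}, and hence convexity. Adding the left-hand side of
\eqref{bregman} to the same expression with $m$ and $\tilde m$ exchanged gives
$2(\tilde w-w,\tilde m-m)=O(\norm{\tilde m-m}^2)$. Both terms are nonnegative,
so each is $O(\norm{\tilde m-m}^2)$. Thus $E$ is differentiable, with the
continuous gradient $2W$.

If $m=P_Ng$ with $g\ge0$, then
$E(m)=(w,g)\le(w_+,g)\le E(m)^{1/2}\norm g$.
\end{proof}

The Fej\'er operators converge to the identity uniformly on compact subsets of
$L^1$. We can therefore choose $M=M(N)\ge N$ such that
\begin{equation}\label{M}
\norm{F_M(w_+^2)-w_+^2}_{L^1}\le\eps\qquad
\text{for all $w\in V_N$ with }\eps\norm w^2\le H_{in}.
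\end{equation}
The approximate problem is to find $(m,p):[0,\infty)\to V_N\times V_M$ such
that, with $w:=W(m)$ and $u:=w_+$,
\begin{equation}\label{approx}
\begin{cases}
m=P_Nu_{in}+I^\alpha\big[P_N\Div(u\na p)\big],\\
p=F_Mp_{in}+I^\alpha\big[F_M(u^2)-Ap\big].
\end{cases}
\end{equation}

\subsection{Solvability of \eqref{approx}}

\begin{proposition}\label{prop:approx}
System \eqref{approx} has a continuous solution on $[0,\infty)$. It satisfies
$u\ge0$, $p\ge0$ and, for all $t\ge0$,
\begin{equation}\label{energyN}
H[u(t),p(t)]+\eps\norm{w(t)}^2+I^\alpha\big[\norm{A^{1/2}\na p}^2\big](t)\le H_{in}.
\end{equation}
If $\alpha<1$, then also
\begin{equation}\label{timereg}
\int_0^T\!\!\int_0^t\frac{\norm{u(t)-u(r)}^2}{(t-r)^{1+\alpha}}\,drdt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{approx} as $y=y_0+I^\alpha G(y)$, where $y=(m,p)$. The map $G$ is
locally Lipschitz on $V_N\times V_M$, because $W$ is Lipschitz and all norms on
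these spaces are equivalent. Define the convex $C^1$ function
\[
\Phi(m,p):=E(m)+\tfrac12(F_M^{-1}\na p,\na p)\ \ge\ H[u,p]+\eps\norm w^2 .
\]
By Lemma \ref{lem:closure},
$\Phi(y_0)\le\norm{u_{in}}^2+\frac12(\na p_{in},F_M\na p_{in})\le H_{in}$. By
\eqref{key} and the symmetry of $P_N$ and $F_M$,
\begin{equation}\label{cancel}
\begin{aligned}
\Phi'(y)G(y)&=-2(\na w,u\na p)-\big(F_M^{-1}\Delta p,\,F_M(u^2)-Ap\big)\\
&=-(\na(u^2),\na p)-(\Delta p,u^2)-\big(F_M^{-1}A^{1/2}\na p,A^{1/2}\na p\big)\\
&\le-\norm{A^{1/2}\na p}^2 .
\end{aligned}
\end{equation}

Let $\chi\ge0$ be a compactly supported Lipschitz function equal to $1$ on
$[0,H_{in}]$. Both $G$ and $\Phi$ depend only on $(m,\na p)$, and the sublevel
sets of $\Phi$ are bounded in these variables. Hence $\chi(\Phi)G$ has a global
Lipschitz constant $\Lambda$. The $k$-th iterate of the map
\[
y\mapsto y_0+I^\alpha[\chi(\Phi(y))G(y)]
\]
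has Lipschitz constant at most $(\Lambda T^\alpha)^k/\Gamma_{1+k\alpha}$ on
$C([0,T];V_N\times V_M)$, and this tends to zero as $k\to\infty$. So the map
has a unique fixed point for every $T$, which defines $y$ on $[0,\infty)$.
Lemma \ref{lem:convex} and \eqref{cancel} give
\[
\Phi(y(t))+I^\alpha R(t)
+I^\alpha\big[\chi(\Phi(y))\norm{A^{1/2}\na p}^2\big](t)\le H_{in}.
\]
In particular $\chi(\Phi(y))\equiv1$. Thus $y$ solves \eqref{approx}, and
\eqref{energyN} holds. Estimate \eqref{timereg} follows from
$\int_0^TR\,dt\le\Gamma_\alpha T^{1-\alpha}I^\alpha R(T)$, because
$b(r,t)\ge\norm{u(r)-u(t)}^2$ by \eqref{bregman}.

The density $u=w_+$ is nonnegative by definition. For the pressure, apply Lemma
\ref{lem:convex} to the convex $C^1$ function $p\mapsto\norm{p_-}^2$ on $V_M$.
Since $F_Mp_{in}\ge0$ and $F_M(u^2)\ge0$, inequality \eqref{kato} gives
\[
\norm{p_-(t)}^2\le2I^\alpha\big[(p_-,F_M(u^2))-(p_-,Ap)\big](t)\le0 .\qedhere
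\]
\end{proof}

\section{Limit $N\to\infty$}\label{sec:limit}

We now write $m_N,w_N,u_N,p_N$ for the functions in Proposition
\ref{prop:approx}, and complete the proof of Theorem \ref{thm:main}.

\subsection{Convergence}
Integrating the second equation of \eqref{approx} over $\T$ gives
$(p_N,1)=(p_{in},1)+I^\alpha[\norm{u_N}^2]$. Together with \eqref{energyN},
this shows that
\begin{equation}\label{bounds}
\sup_{[0,T]}\big(\norm{u_N}+\norm{p_N}_{H^1}\big)
+\norm{p_N}_{L^2(0,T;H^{1+s})}\le C,\qquad
\norm{m_N-P_Nu_N}\le\frac C{\sqrt N}.
\end{equation}
For $\phi\in V_N$, the first equation of \eqref{approx} reads
\begin{equation}\label{testN}
(m_N(t),\phi)=(u_{in},\phi)-I^\alpha\big[(u_N\na p_N,\na\phi)\big](t),
\end{equation}
and $|(u_N\na p_N,\na\phi)|\le C\norm{\na\phi}_{L^\infty}$. The second reads
$p_N=F_Mp_{in}+I^\alpha g_N$, where $g_N:=F_M(u_N^2)-Ap_N$. Since $s\le1$,
\begin{equation}\label{gN}
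|(g_N(t),\psi)|\le\norm{u_N}^2\norm\psi_{L^\infty}+\norm{\na p_N}\norm{\na\psi}
\le C\norm\psi_Z,\qquad\psi\in Z.
\end{equation}

By \eqref{holder}, each Fourier coefficient of $m_N$ and of $p_N$ is H\"older
continuous in time, uniformly in $N$. By the Arzel\`a--Ascoli theorem and a
diagonal argument, all these coefficients converge locally uniformly on
$[0,\infty)$ along one subsequence, which we do not relabel. In view of
\eqref{bounds}, there are weakly continuous functions $u:[0,\infty)\to L^2$ and
$p:[0,\infty)\to H^1$ such that, for every $t\ge0$,
\begin{equation}\label{weakconv}
m_N(t),\,u_N(t)\rightharpoonup u(t)\ \text{ in }L^2,\qquad
p_N(t)\rightharpoonup p(t)\ \text{ in }H^1 .
\end{equation}
The limits are nonnegative, and $u(0)=u_{in}$, $p(0)=p_{in}$. Weak lower
semicontinuity and Fatou's lemma turn \eqref{energyN} into \eqref{energy}, and
show that $u$ and $p$ inherit the first bound in \eqref{bounds}.

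By Rellich's theorem and dominated convergence, $p_N\to p$ in $L^2(0,T;L^2)$.
Interpolation with \eqref{bounds} then yields
\begin{equation}\label{strong}
p_N\to p\quad\text{strongly in }L^2(0,T;H^\sigma)\text{ for every }\sigma<1+s .
\end{equation}

\subsection{The density equation}
Let $\phi$ be a trigonometric polynomial. By \eqref{bounds}, \eqref{weakconv}
and \eqref{strong} with $\sigma=1$,
\[
(u_N\na p_N-u\na p,\na\phi)
=\big(u_N\na\phi,\na p_N-\na p\big)+\big(u_N-u,\na p\cdot\na\phi\big)\to0
\]
in $L^1(0,T)$. Hence \eqref{testN} gives
\begin{equation}\label{test}
(u(t),\phi)=(u_{in},\phi)-I^\alpha\big[(u\na p,\na\phi)\big](t)
\end{equation}
for almost every $t$. Both sides are continuous, so this holds for every $t$.

For $\phi\in W^{1,\infty}$, apply \eqref{test} to $F_k\phi$ and let
$k\to\infty$. Since $u\na p\in L^\infty(0,T;L^1)$, the functions
$(u\na p,\na F_k\phi)=(F_k(u\na p),\na\phi)$ converge boundedly and pointwise
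in time. So \eqref{test} holds for all $\phi\in W^{1,\infty}$. It follows that
\[
D^\alpha_tu=\Div(u\na p)\in L^\infty(0,T;(W^{1,\infty})'),
\]
which is \eqref{weak.u}. The choice $\phi=1$ gives conservation of mass.

\subsection{The pressure inequality}
Let $\psi\in C^1_c((0,T);Z)$. By \eqref{strong} and \eqref{pairing},
\[
\int_0^T(g_N,\psi)\,dt
=-\int_0^T\big(I^{1-\alpha}(p_N-F_Mp_{in}),\partial_t\psi\big)\,dt
\ \to\ \int_0^T\langle D^\alpha_tp,\psi\rangle\,dt .
\]
The uniform bound \eqref{gN} shows that $D^\alpha_tp\in L^2(0,T;Z')$, and that
the left-hand side converges to the right-hand side for every
$\psi\in L^2(0,T;Z)$. By \eqref{energyN} and \eqref{M},
\begin{equation}\label{fejer}
\norm{F_M(u_N^2)-u_N^2}_{L^1}\le1/N\qquad\text{for all }t\ge0 .
\end{equation}
Using \eqref{strong} for the term $Ap_N$, we conclude that
\begin{equation}\label{limit.p}
\int_0^T\langle D^\alpha_tp,\psi\rangle\,dt+\int_0^T(A^{1/2}p,A^{1/2}\psi)\,dt
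=\lim_{N\to\infty}\int_0^T(u_N^2,\psi)\,dt .
\end{equation}
If $\psi\ge0$, then $(u_N^2,\psi)\ge(2u_N-u,u\psi)$. Since
$u\psi\in L^2(0,T;L^2)$, the limit in \eqref{limit.p} is at least
$\int_0^T(u^2,\psi)\,dt$. This proves \eqref{weak.p}.

\subsection{The initial data}
As $t\to0^+$, the pair $(u(t),\na p(t))$ converges weakly in $L^2$ to
$(u_{in},\na p_{in})$. The energy $H$ is the square of a Hilbert norm of this
pair, and $H[u(t),p(t)]\le H_{in}$. The convergence is therefore strong. Also
$p(t)\to p_{in}$ in $L^2$, by Rellich's theorem. Theorem \ref{thm:main} is
proved.\qed

\section{Limit of the Quadratic Term for $\alpha<1$}\label{sec:equal}

Estimate \eqref{timereg} says that $u_N^2$ is close to its averages in time.
The pressure equation says that these averages are regular in space. We combine
the two facts.

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $Q=\T\times(0,T)$. Fix a nonnegative $\rho\in C^\infty_c(0,1)$ with integral
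one. For $0<\delta<1$ set $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ and
$S_\delta f(t)=\int_0^\delta\rho_\delta(h)f(t+h)\,dh$. We have
\[
\norm{u_N^2(t+h)-u_N^2(t)}_{L^1}\le C\norm{u_N(t+h)-u_N(t)},
\]
and $\delta^{-1}\le\delta^\alpha h^{-1-\alpha}$ for $0<h\le\delta$. The
Cauchy--Schwarz inequality and \eqref{timereg}, on $(0,T+1)$, give
\[
\norm{S_\delta(u_N^2)-u_N^2}_{L^1(Q)}
\le C\Big(\frac1\delta\int_0^T\!\!\int_0^\delta
\norm{u_N(t+h)-u_N(t)}^2dhdt\Big)^{1/2}\le C\delta^{\alpha/2}.
\]
By \eqref{fejer}, the functions $v_{N,\delta}:=S_\delta F_M(u_N^2)$ therefore
satisfy
\begin{equation}\label{near}
\norm{v_{N,\delta}-u_N^2}_{L^1(Q)}\le C\delta^{\alpha/2}+T/N .
\end{equation}
On the other hand,
$F_M(u_N^2)=Ap_N+\partial_tI^{1-\alpha}(p_N-F_Mp_{in})$, so
\begin{equation}\label{v}
v_{N,\delta}(t)=S_\delta Ap_N(t)
-\int_0^\delta\rho_\delta'(h)\,I^{1-\alpha}(p_N-F_Mp_{in})(t+h)\,dh .
\end{equation}

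Since $2s\le1+s$, \eqref{bounds} and \eqref{v} show that $(v_{N,\delta})_N$ is
bounded in $L^2(Q)$ for each fixed $\delta$. By \eqref{near}, the sequence
$(u_N^2)$ is uniformly integrable on $Q$. By the Dunford--Pettis theorem, a
subsequence converges weakly in $L^1(Q)$ to some $\mu\ge0$. Testing with
functions of $t$ alone gives $\norm{\mu(t)}_{L^1}\le H_{in}$ for almost every
$t$. Now \eqref{limit.p}, first for $\psi\in C^1_c((0,T);Z)$ and then by
density, reads $D^\alpha_tp+Ap=\mu$. Inequality \eqref{weak.p} becomes
$\mu\ge u^2$.

If $s<1$, then $2s<1+s$. By \eqref{strong} and \eqref{v}, $(v_{N,\delta})_N$
converges strongly in $L^2(Q)$ for each fixed $\delta$. By \eqref{near},
$(u_N^2)$ is a Cauchy sequence in $L^1(Q)$. As $|a-b|^2\le|a^2-b^2|$ for
$a,b\ge0$, the sequence $(u_N)$ is Cauchy in $L^2(Q)$. Its limit is $u$, and
hence $\mu=u^2$.
\end{proof}

\end{document}
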